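\documentclass[aps,prd,nofootinbib,floatfix,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\begin{document}

\title{Lorentz violation in quark Yukawa couplings from spin precession}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quark Yukawa sector of the minimal Standard Model Extension (SME) has 18 flavor entries, each with six real coefficients. Nucleon electromagnetic moments, which are quadratic in these coefficients, bound some of them at the level of $10^{-10}$ to $10^{-12}$. We show that every entry affects spin precession at first order. We calculate the one-loop flavor mixing in closed form, and the leading two-loop logarithms where that mixing is suppressed. With one entry nonzero at 1~TeV, existing data bound two components of each entry at levels from $4\times10^{-35}$ to $4\times10^{-22}$, and all six components below $3\times10^{-16}$. Earlier bounds improve by 7 to 23 orders of magnitude. Six of the 18 entries need a further assumption, which we specify.
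\end{abstract}

\maketitle

\section{Introduction}

Lorentz symmetry is tested far more precisely for the constituents of ordinary matter than for heavy, unstable particles. In the SME~\cite{CoKo}, the effective field theory of Lorentz violation, the two sets of bounds are separated by many orders of magnitude~\cite{KoRu}. Since the Standard Model (SM) interactions connect all flavors, quantum corrections can narrow this gap.

Here we consider the antisymmetric-tensor Yukawa couplings of quarks. To our knowledge, the best bounds on them are those of Monta\~no-Dom\'inguez, Novales-S\'anchez, Salinas, and Toscano~\cite{MNST}. They used the proton magnetic moment and the neutron electric dipole moment (EDM) to constrain the flavor pairs $uu$, $uc$, $ut$, $dd$, $ds$, and $db$, reaching $4.3\times10^{-12}$. Their form factors are of second order in Lorentz violation and contain infrared divergences whose cancellation is assumed. Couplings of this type have also been studied through lepton moments and decays~\cite{leptons} and the photon propagator~\cite{photon}. Other quark coefficients have been related to nucleon data by chiral perturbation theory~\cite{chiral}, and radiative transfer of Lorentz violation between species is known for other operators~\cite{transfer}.

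We use an observable that is linear in the coefficients: the dependence of the energy of a neutron or an electron on the direction of its spin. For the $uu$, $dd$, and $ss$ entries this is an elementary application of tensor charges. The other fifteen entries require loops. Our strategy is borrowed from EDM studies of top-quark and flavor-changing dipole operators~\cite{BZ,EDM}, whose known one-loop anomalous dimensions~\cite{SMEFT} also provide a check. The amplitudes obtained below are infrared finite. We further show that, for four entries, the Cabibbo-Kobayashi-Maskawa (CKM) phase prevents poorly known hadronic terms from canceling them.

Section~\ref{theory} identifies the physical coefficients. Section~\ref{calculations} contains the loop calculations, Sec.~\ref{bounds} the bounds and their assumptions, and Sec.~\ref{conclusions} our conclusions.

\section{The minimal-SME Yukawa sector and its physical coefficients}
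\label{theory}

Let $Q$ be the quark doublets, $\phi$ the Higgs doublet, and $v=246$~GeV. Define the ${\rm SU}(2)_L$ singlets $\chi=\sqrt2\,\phi^\dagger Q/v$ for down-type flavors and $\chi=\sqrt2\,\tilde\phi^\dagger Q/v$ for up-type flavors. In the mass basis, the SM and SME Yukawa terms are
\begin{equation}
{\cal L}_{\rm Y}=-\sum_{A,B}\overline{\chi}_A\big(m_A\delta^{AB}+\Sigma^{AB}\big)f_{RB}+{\rm H.c.},
\qquad
\Sigma^{AB}=\frac v2\,Y^{AB}_{\mu\nu}\sigma^{\mu\nu}P_R ,
\label{LY}
\end{equation}
where $A$ and $B$ are flavors of equal charge. In the unitary gauge $\chi_A=(1+h/v)f_{LA}$, so $Y$ is normalized as in Eq.~(2) of Ref.~\cite{MNST}. Our first flavor index always refers to the left-handed field.

Following Ref.~\cite{MNST}, write $Y_{0i}=e_i$ and $Y_{ij}=\varepsilon_{ijk}b_k$. On right-handed spinors $\sigma^{0i}=i\sigma^i$ and $\sigma^{ij}=\varepsilon^{ijk}\sigma^k$, so that
\begin{equation}
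\Sigma^{AB}=v\,{\bf z}^{AB}\cdot\boldsymbol\sigma\,P_R,\qquad {\bf z}^{AB}={\bf b}^{AB}+i\,{\bf e}^{AB}.
\end{equation}
The combination ${\bf b}^{AB}-i{\bf e}^{AB}$ does not occur in the Lagrangian, and we set it to zero. There remain 18 complex vectors, or 108 real coefficients.

At first order, energy shifts are SM expectation values of the operators in Eq.~(\ref{LY}). The operator $\chi_A^\dagger\boldsymbol\sigma f_{RB}$ is a vector under rotations, so its matrix elements between neutrons at rest are proportional to $\boldsymbol\sigma$. Lorentz covariance of the SM then gives, at zero momentum transfer in any frame,
\begin{equation}
\langle n|\overline\chi_A\sigma^{\mu\nu}f_{RB}|n\rangle=\kappa^{AB}\,\bar u_n\sigma^{\mu\nu}P_Ru_n ,
\label{kappa}
\end{equation}
with one complex number $\kappa^{AB}$ per entry. The neutron therefore acquires the SME term $-\frac12H^n_{\mu\nu}\bar n\sigma^{\mu\nu}n$, whose six real components are given by
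\begin{equation}
w_k\equiv\tfrac12\varepsilon_{kij}H^n_{ij}+iH^n_{0k},\qquad
{\bf w}=v\sum_{A,B}\kappa^{AB}\,{\bf z}^{AB}.
\label{master}
\end{equation}
The same relations hold for the electron, with different $\kappa^{AB}$. Spin-precession experiments measure $\tilde{\bf b}=-{\rm Re}\,{\bf w}$~\cite{KoLa}, and the orbital motion of the Earth gives access to ${\rm Im}\,{\bf w}$.

Short-distance effects reach the neutron through the diagonal light-quark operators:
\begin{equation}
{\bf w}=v\,\eta\sum_{q=u,d,s}g_T^q\big({\bf z}^{qq}+\delta{\bf z}^{qq}\big).
\label{charges}
\end{equation}
Here $g_T^q$ are the neutron tensor charges at 2~GeV, $\eta$ accounts for QCD running down to that scale, and $\delta{\bf z}^{qq}$ is induced by the other entries. Long-distance weak corrections to Eq.~(\ref{charges}) are discussed in Sec.~\ref{bounds}.

\section{SME contributions to light-fermion spin couplings}
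\label{calculations}

We work in $D=4-2\epsilon$ dimensions, with the coefficients and the mass basis defined in the $\overline{\rm MS}$ scheme at a scale $\mu$. We abbreviate
\begin{equation}
N=16\pi^2v^2,\quad x_i=\frac{m_i^2}{m_W^2},\quad
\ell=\log\frac{\mu^2}{m_W^2},\quad \ell_t=\log\frac{\mu^2}{m_t^2},\quad
\int_k=\mu^{2\epsilon}\!\int\!\frac{d^Dk}{(2\pi)^D}.
\end{equation}
Neutral bosons conserve flavor, so at one loop only the $W$ boson and the charged Goldstone boson connect different entries. With $V$ the CKM matrix, Eq.~(\ref{LY}) contains
\begin{equation}
{\cal L}_G=\frac{\sqrt2}{v}\Big[G^-\bar d_LV^\dagger(m+\Sigma)u_R-G^+\bar u_LV(m+\Sigma)d_R\Big]+{\rm H.c.}
\label{LG}
\end{equation}
We take an external down-type quark $q$, on shell with momentum $p$, and neglect relative corrections of order $m_q^2/m_W^2$. The results for $q=u$ follow from $V\to V^\dagger$.

Consider first an entry $AB$ of the opposite charge to $q$. Let $\Delta_A=k^2-m_A^2$ and $\Delta_W=(k-p)^2-m_W^2$. An insertion of $\Sigma=\Sigma^{AB}$ turns the internal quark line into $i(\slashed k+m_A)\Sigma(\slashed k+m_B)/(\Delta_A\Delta_B)$. In the Feynman gauge there are three diagrams. After removing the common factor $2V^*_{Aq}V_{Bq}m_B/(v^2\Delta_A\Delta_B\Delta_W)$, their integrands are
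\begin{align}
&W\text{ loop, insertion on the quark line:}&&-m_W^2\gamma^\alpha\slashed k\Sigma\gamma_\alpha=-2m_W^2\Sigma\slashed k,\nonumber\\
&G\text{ loop, insertion on the quark line:}&&(m_A^2-m_q\slashed k)\Sigma(\slashed k-m_q),\nonumber\\
&G\text{ loop, $\Sigma$ at the vertex:}&&(k^2-m_A^2)\Sigma(\slashed k-m_q).
\end{align}
The first diagram converges, which justifies its four-dimensional algebra. The sum is
\begin{equation}
-i\,\delta\Sigma^{qq}=\frac{2V^*_{Aq}V_{Bq}m_B}{v^2}\int_k
\frac{(k^2-m_q\slashed k)\Sigma(\slashed k-m_q)-2m_W^2\Sigma\slashed k}{\Delta_A\Delta_B\Delta_W}.
\label{sum}
\end{equation}
In an $R_\xi$ gauge, the longitudinal part of the $W$ propagator has the numerator $(\slashed k-\slashed p)\slashed k\Sigma(\slashed k-\slashed p)$. On shell this equals the total Goldstone numerator, and the $\xi$-dependent poles cancel between the two. Equation~(\ref{sum}) is thus gauge independent.

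We now expand $1/\Delta_W$ to first order in $p$ and average over the directions of $k$. The term $\slashed k\Sigma\slashed k$ drops out, and the integral becomes
\begin{equation}
m_q\Sigma\int_k\frac{k^2\big[(2/D-1)k^2+(1-4/D)m_W^2\big]}{\Delta_A\Delta_B(k^2-m_W^2)^2}
=-\frac{i\,m_q\Sigma}{32\pi^2}\Big(\frac1{\bar\epsilon}+F_{AB}\Big).
\end{equation}
By partial fractions, $F_{AB}$ is $\frac12$ minus the third divided difference of $s^3\log(s/\mu^2)$ at the points $m_A^2,m_B^2,m_W^2,m_W^2$. The cases needed below are
\begin{equation}
F_{AB}=\ell-\frac12\quad\text{(no top index)},\qquad
F_{AB}=\ell-\frac12+\frac{x_t}{x_t-1}-\frac{x_t^2\log x_t}{(x_t-1)^2}\quad\text{(one top index)}.
\end{equation}

Next consider an entry of the same charge as $q$. A single charged loop can change the flavor of only one of its two fields, so the entries $qB$ and $Bq$ contribute, with $B\ne q$. Their effect is fixed by $\langle0|f_{RB}|q\rangle$ and $\langle0|\chi_B|q\rangle$. Let $\lambda_i=V^*_{iB}V_{iq}$. The SM amplitude $i{\cal M}$ for $q\to B$, familiar from CKM renormalization~\cite{DeSa}, acts on the spinor as ${\cal M}u=(\alpha P_R+\beta P_L)u$, where
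\begin{gather}
\alpha=\frac{2m_q}{N}\sum_i\lambda_i\Big[\big((D-2)m_W^2+m_i^2\big)I_1-m_i^2I_0\Big],\qquad
\beta=-\frac{2m_B}{N}\sum_i\lambda_im_i^2I_0,\nonumber\\
I_j=\int_0^1dy\,y^j\Big[\frac1{\bar\epsilon}+\ell-\log\big(y+(1-y)x_i\big)\Big].
\end{gather}
Attaching the propagator of $B$ gives $\langle0|f_{RB}|q\rangle=\rho_{Bq}P_Ru$, with $\rho_{Bq}=(m_B\alpha+m_q\beta)/(m_B^2-m_q^2)$. Using $\sum_i\lambda_i=0$ and subtracting the pole,
\begin{equation}
\rho_{Bq}=-\frac3N\,\frac{m_qm_B}{m_B^2-m_q^2}\sum_i\lambda_im_i^2R(x_i),\qquad
R(x)=\ell+\frac{5x-11}{6(x-1)}-\frac{x(x-2)\log x}{(x-1)^2}.
\label{rho}
\end{equation}
This quantity does not depend on the $W$ gauge parameter, since $f_{RB}$ is an ${\rm SU}(2)_L$ singlet. The equation of motion $i\slashed Df_{RB}=m_B\chi_B$ gives the other matrix element,
\begin{equation}
\langle0|\chi_B|q\rangle=\frac{m_q}{m_B}\,\rho_{Bq}P_Lu .
\label{chi}
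\end{equation}
The complete one-loop contribution of all other entries to ${\bf z}^{qq}$ is therefore
\begin{equation}
\delta{\bf z}^{qq}=\frac{m_q}{N}\sum_{A,B}V^*_{Aq}V_{Bq}\,m_BF_{AB}\,{\bf z}^{AB}
+\sum_{B\ne q}\Big(\rho_{Bq}\,{\bf z}^{qB}+\frac{m_q}{m_B}\rho^*_{Bq}\,{\bf z}^{Bq}\Big).
\label{oneloop}
\end{equation}

As a check, Yukawa loops do not distinguish $Y_{\mu\nu}$ from a hypercharge dipole coupling $C$ multiplied by a constant field strength. For the latter, Ref.~\cite{SMEFT} gives $16\pi^2\,dC_d/d\log\mu\supset-C_uy_u^\dagger y_d-\frac32y_uy_u^\dagger C_d$, with $y_{u,d}$ the Yukawa matrices. The first term reproduces the logarithm in $F_{AB}$. The second has the same form as the term $-\frac32y_uy_u^\dagger y_d$ in the running of $y_d$. Rediagonalizing $y_d$ removes most of it and leaves the logarithm and mass ratios of Eqs.~(\ref{rho}) and (\ref{chi}).

Because of this alignment, the coefficient of ${\bf z}^{Bq}$ in Eq.~(\ref{oneloop}) is suppressed by $m_q^2/m_B^2$. Gluon exchange distinguishes a tensor vertex from a scalar one and lifts the suppression. To find its logarithmic part, set $m_q=0$ and $p=0$, and consider $\langle q|\bar q_R\Gamma\chi_B|q\rangle$ for $\Gamma=1$ and $\Gamma=\sigma^{\mu\nu}$. The scalar matrix element vanishes, because $m_B\bar q_R\chi_B=i\partial_\mu(\bar q_R\gamma^\mu f_{RB})$. We may therefore subtract its coefficient from that of the tensor. Only diagrams in which the gluon joins $q_R$ to the rest of the graph survive the subtraction. They contain the one-loop amplitude for absorbing a gluon of momentum $k$,
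\begin{equation}
\langle0|\chi_B|q,g\rangle=-g_sT^a\,a(k^2)\,\frac{\slashed k\slashed\varepsilon-k\cdot\varepsilon}{k^2}P_Lu ,
\end{equation}
which is transverse because Eq.~(\ref{chi}) now vanishes.

Only the limit of $a$ at large spacelike $k$ is needed. There, $W$ exchange is independent of $m_i$ and cancels in the sum over $i$. Take $k\cdot\varepsilon=0$ and let $L=1/\bar\epsilon+\log(-\mu^2/k^2)$. Two three-point integrals occur, with limits
\begin{align}
\int_l\frac{(\slashed l+\slashed k)\slashed\varepsilon\,\slashed l}{l^4(l+k)^2}&=-\frac{i}{16\pi^2}\frac L2\,\slashed\varepsilon,\nonumber\\
\int_l\frac{k^2}{(l^2-m_i^2)(l^2-m_W^2)(l+k)^2}&\to\frac{i}{16\pi^2}(I_0-L).
\end{align}
In units of $2\lambda_im_i^2/N$, the five Goldstone diagrams contribute to $a$ as follows:
\begin{align}
&\text{flavor change before the gluon is absorbed:}&&-I_0,\nonumber\\
&\text{flavor change after the gluon is absorbed:}&&-\tfrac12(L+2),\nonumber\\
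&\text{correction to the gluon vertex:}&&+\tfrac12L,\nonumber\\
&\text{$G$ ending on $\chi_B$, gluon on the incoming line:}&&+L+2,\nonumber\\
&\text{$G$ ending on $\chi_B$, gluon inside the loop:}&&+I_0-L .
\end{align}
The poles and logarithms cancel, and the sum is 1. Hence $a(\infty)=2\sum_i\lambda_im_i^2/N$. Closing the gluon line on $q_R$ gives
\begin{equation}
-\frac43\,ig_s^2\int_k\frac{a(k^2)}{k^6}\,\gamma_\alpha\slashed k\,\Gamma\,(\slashed k\gamma^\alpha-k^\alpha).
\end{equation}
The Dirac structure equals $3k^2\Gamma$ for the scalar and $-k^2\Gamma$ for the tensor, a difference of $-4k^2$. Since $\int_kk^{-4}\to i\ell_t/16\pi^2$ between the weak scale and $\mu$,
\begin{equation}
\delta{\bf z}^{qq}=-\frac{8\alpha_s}{3\pi}\,\frac{\ell_t}{N}\sum_{B\ne q}\sum_i\lambda_i^*m_i^2\;{\bf z}^{Bq}.
\label{qcd}
\end{equation}

The diagonal heavy entries appear in Eq.~(\ref{oneloop}) only with two small CKM factors. They avoid this suppression through diagrams of the Barr-Zee type~\cite{BZ}. By Eq.~(\ref{master}) the result is complex linear in ${\bf z}$, so it suffices to take the vertex $-\frac12(v+h)Y^{AA}_{\mu\nu}\bar f_A\sigma^{\mu\nu}f_A$ with $Y^{AA}$ real. Let a gauge field $X$ couple through $e_f\bar f\slashed Xf$. In a constant field, the propagator at coincident points contains $\frac12e_Am_A\sigma^{\mu\nu}X_{\mu\nu}\,t/16\pi^2$, where $t$ is the logarithm of the ratio of squared scales. Its trace with the vertex generates an interaction $hK^{\mu\nu}X_{\mu\nu}$. This interaction corrects a light fermion $f$ through two $h$--$X$ loops, each equal to $-(e_fm_f/2v)\,\sigma_{\mu\nu}K^{\mu\nu}\int_kk^{-4}$. With three colors, the two steps give
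\begin{equation}
16\pi^2\frac{dK}{dt}=12\,e_Am_AY^{AA},\qquad
16\pi^2\frac{dY^{ff}}{dt}=\frac{2e_fm_f}{v^2}K .
\end{equation}

Axial couplings do not contribute, because the tensor vertex is odd under exchange of its two Weyl fields and the Yukawa vertex is even. For hypercharge, $e_Ae_f=g'^2\Upsilon_A\Upsilon_f/4$, where $\Upsilon$ is the sum of the left- and right-handed hypercharges. For ${\rm SU}(2)_L$, the product $g'^2\Upsilon_A\Upsilon_f$ is replaced by $\frac34g^2s_As_f$. The signs $s$ arise from $\tilde\phi^\dagger\tau^a\tilde\phi=-\phi^\dagger\tau^a\phi$. We have $(\Upsilon,s)=(\frac56,1)$, $(-\frac16,-1)$, and $(-\frac32,-1)$ for up-type quarks, down-type quarks, and the electron. Integrating twice,
\begin{equation}
\delta{\bf z}^{ff}=\frac{3\big(3g^2s_As_f+4g'^2\Upsilon_A\Upsilon_f\big)}{64\pi^2}\,
\frac{m_Am_f}{N}\,\ell_t^2\;{\bf z}^{AA}.
\label{bz}
\end{equation}
Equations~(\ref{qcd}) and (\ref{bz}) give only the leading logarithm of each two-loop effect.

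\section{Bounds on SME coefficients}
\label{bounds}

We use the Sun-centered frame, with $\perp$ denoting the equatorial plane. The K--$^3$He comagnetometer~\cite{Brown} gives $\tilde b^n_X=(0.1\pm1.6)\times10^{-33}$~GeV and $\tilde b^n_Y=(2.5\pm1.6)\times10^{-33}$~GeV. The Hg--Cs comparison~\cite{Peck} gives $|\tilde b^n_Z|<7\times10^{-30}$~GeV. When only $H^n_{\mu\nu}$ is present, the He--Xe maser results~\cite{Cane} read, in units of $10^{-27}$~GeV,
\begin{equation}
0.40H^n_{XT}=1.1\pm1.0,\qquad H^n_{ZT}=-0.2\pm1.8,\qquad 0.92H^n_{ZT}-0.40H^n_{YT}=-1.1\pm0.8 .
\end{equation}
At roughly two standard deviations, these results imply
\begin{equation}
|{\rm Re}\,{\bf w}_\perp|<6.4\times10^{-33}~{\rm GeV},\qquad |{\bf w}|<1.5\times10^{-26}~{\rm GeV}.
\label{data}
\end{equation}
The result of Ref.~\cite{Allmendinger} would lower the first limit by about a factor of four, but we prefer $^3$He for its simpler nuclear structure. For the electron, the spin pendulum~\cite{Heckel} gives $1\sigma$ limits of $1.5\times10^{-31}$~GeV on $\tilde b_{X,Y}$, $4.4\times10^{-30}$~GeV on $\tilde b_Z$, and $10^{-27}$ to $10^{-26}$~GeV on the boost terms. For it we replace the numbers in Eq.~(\ref{data}) by $4\times10^{-31}$~GeV and $3\times10^{-26}$~GeV.

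As in Ref.~\cite{MNST}, we allow one flavor entry at a time and no other source of Lorentz violation. Because the entries mix, this hypothesis must refer to a scale. We take $\mu=1$~TeV, a low value for the origin of Lorentz violation; higher scales increase the logarithms. At $\mu=v$ the one-loop coefficients are two to six times smaller. The top-quark functions $F_{AB}$ and $R$ vanish near $\mu=180$ and $120$~GeV, respectively, and imposing the hypothesis there amounts to tuning ${\bf z}^{qq}$ against the loop. With $\varphi=\arg\kappa^{AB}$, Eq.~(\ref{master}) gives
\begin{equation}
z_\perp\equiv\big|{\rm Re}\,(e^{i\varphi}{\bf z}^{AB})_\perp\big|=\frac{|{\rm Re}\,{\bf w}_\perp|}{v|\kappa^{AB}|},
\qquad |{\bf z}^{AB}|=\frac{|{\bf w}|}{v|\kappa^{AB}|}.
\label{convert}
\end{equation}
The second relation covers all six components, whatever their direction and phase.

The lattice tensor charges~\cite{Gupta}, translated to the neutron, are $g_T^d=0.784(30)$, $g_T^u=-0.204(15)$, and $g_T^s=-0.0027(16)$. Tensor coefficients run as $\alpha_s^{4/(33-2n_f)}$, which gives $\eta\simeq0.81$. We use the weak-scale masses~\cite{masses} $m_{u,d,s}=1.2,\,2.6,\,51$~MeV and $m_{c,b,t}=0.60,\,2.7,\,163$~GeV, together with $\alpha_s=0.108$, $g^2=0.42$, and $g'^2=0.128$. The CKM inputs~\cite{PDG} are $|V_{us}|=0.225$, $|V_{ub}|=0.00373$, $|V_{cb}|=0.0418$, $|V_{td}|=0.00858$, $|V_{ts}|=0.0411$, and the Jarlskog invariant $J=3.1\times10^{-5}$. Then $\ell=5.04$, $\ell_t=3.63$, $R(x_t)=4.29$, and $F_{AB}=4.54$ or $3.39$ for zero or one top index. For example,
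\begin{align}
|\kappa^{ut}|&=\eta g_T^d\,|V_{ud}V_{td}|\,\frac{m_dm_t}{N}F_{ut}=8.0\times10^{-10},\nonumber\\
|\kappa^{db}|&=3\eta g_T^d\,|V_{tb}V_{td}|\,\frac{m_d}{m_b}\frac{m_t^2}{N}R(x_t)=1.9\times10^{-7}.
\end{align}

Before using such numbers, we must ask whether hadronic terms could cancel them. At lowest order in flavor change, an off-diagonal entry has
\begin{equation}
\kappa^{AB}=\sum_i\lambda_ir_i ,
\end{equation}
where now $\lambda_i=V^*_{iB}V_{iA}$ for down-type entries, and $V\to V^\dagger$ for up-type ones. The $r_i$ contain all strong-interaction effects and do not depend on $V$. Time reversal, applied to Eq.~(\ref{kappa}) with negligible $\bar\theta$, gives $\kappa(V)^*=\kappa(V^*)$, so the $r_i$ are real. For any ordering $(i,j,k)$ of the internal flavors, unitarity gives $\kappa=\lambda_i(r_i-r_k)+\lambda_j(r_j-r_k)$. Multiplying by $\lambda_j^*$ and taking the imaginary part removes the second term, and hence
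\begin{equation}
|\kappa^{AB}|\ \ge\ \frac{J}{|\lambda_i\lambda_j|}\,\big|\lambda_i(r_i-r_k)\big|
\qquad\text{for every value of }r_j .
\label{floor}
\end{equation}
For $ds$ and $sd$ we take $(i,j,k)=(t,u,c)$. This eliminates $r_u-r_c$, which contains the large hyperon-pole terms. For $ct$ and $tc$ we take $(d,s,b)$, which eliminates a CKM-enhanced term proportional to $g_T^s$. In all four cases $J/|\lambda_i\lambda_j|=0.40$, and we reduce the calculated coefficient by this factor.

The remaining hadronic terms can be estimated by power counting. They are at most of order $G_Fm_n^2\sim10^{-5}$ in $r_t-r_c$ for $ds$ and $sd$, against a calculated value of about $10^{-3}$. For an entry with a heavy flavor $A$, four-quark operators give $r_i\sim G_Ff_\pi^2m_n/m_A$, with a further factor $m_n/m_A$ if the heavy field is left-handed. This is a few percent or less for $db$, $bd$, $ut$, $tu$, $ct$, and $tc$. We neglect the charm and bottom tensor charges. The estimates of Ref.~\cite{Ema} correspond to about $3\times10^{-5}$ and $10^{-6}$, well below the value $10^{-3}$ at which they would affect these entries.

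\begin{table}[ht]
\begin{tabular}{cccccc}
\hline\hline
$AB$ & Eq. & $|\kappa^{AB}|$ & Bound on $z_\perp$ & Bound on $|{\bf z}^{AB}|$ & Ref.~\cite{MNST}\\
\hline
$uu$ & (\ref{charges}) & $0.17$ & $2\times10^{-34}$ & $4\times10^{-28}$ & $4.3\times10^{-12}$\\
$dd$ & (\ref{charges}) & $0.64$ & $4\times10^{-35}$ & $1\times10^{-28}$ & $1.7\times10^{-11}$\\
$ds^{\,*}$ & (\ref{oneloop}) & $1.6\times10^{-7}$ & $2\times10^{-28}$ & $4\times10^{-22}$ & $6.4\times10^{-11}$\\
$db$ & (\ref{oneloop}) & $1.9\times10^{-7}$ & $1\times10^{-28}$ & $3\times10^{-22}$ & $4.3\times10^{-10}$\\
$ut$ & (\ref{oneloop}) & $8.0\times10^{-10}$ & $3\times10^{-26}$ & $8\times10^{-20}$ & $7.2\times10^{-11}$\\
$ct^{\,*}$ & (\ref{oneloop}) & $7.4\times10^{-11}$ & $4\times10^{-25}$ & $8\times10^{-19}$ & --\\
$tc^{\,*}$ & (\ref{oneloop}) & $2.7\times10^{-13}$ & $1\times10^{-22}$ & $2\times10^{-16}$ & --\\
\hline
$sd^{\,*}$ & (\ref{oneloop}), (\ref{qcd}) & $9\times10^{-8}$ & $3\times10^{-28}$ & $7\times10^{-22}$ & $6.4\times10^{-11}$\\
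$bd$ & (\ref{qcd}) & $5\times10^{-6}$ & $5\times10^{-30}$ & $1\times10^{-23}$ & $4.3\times10^{-10}$\\
$tu$ & (\ref{qcd}) & $1.6\times10^{-10}$ & $2\times10^{-25}$ & $4\times10^{-19}$ & $7.2\times10^{-11}$\\
$tt$ & (\ref{bz}) & $2.7\times10^{-9}$ & $1\times10^{-26}$ & $2\times10^{-20}$ & --\\
$bb$ & (\ref{bz}) & $1.2\times10^{-11}$ & $1\times10^{-22}$ & $1\times10^{-17}$ & --\\
\hline
$ss$ & (\ref{charges}) & $8\times10^{-4}$ & $3\times10^{-32}$ & $8\times10^{-26}$ & --\\
$sb$ & (\ref{oneloop}) & $2.3\times10^{-8}$ & $1\times10^{-27}$ & $3\times10^{-21}$ & --\\
$bs$ & (\ref{qcd}) & $3.1\times10^{-8}$ & $8\times10^{-28}$ & $2\times10^{-21}$ & --\\
$cc$ & (\ref{bz}) & $3.8\times10^{-12}$ & $4\times10^{-22}$ & $3\times10^{-17}$ & --\\
$uc$ & (\ref{oneloop}) & $1.0\times10^{-10}$ & $3\times10^{-25}$ & $6\times10^{-19}$ & $9.4\times10^{-11}$\\
$cu$ & (\ref{qcd}) & $8.4\times10^{-12}$ & $3\times10^{-24}$ & $7\times10^{-18}$ & $9.4\times10^{-11}$\\
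\hline\hline
\end{tabular}
\caption{\label{tab} Bounds at $\mu=1$~TeV, one entry at a time. The first block uses tree-level or complete one-loop coefficients, and the second uses two-loop leading logarithms. The third requires the further assumptions stated in the text. An asterisk marks the use of Eq.~(\ref{floor}). The $bb$ and $cc$ rows use the electron, and all others the neutron. The last column gives the best bound of Ref.~\cite{MNST} for the flavor pair, in either order.}
\end{table}

Table~\ref{tab} collects the results. The two-loop rows have uncertainties of order unity from subleading logarithms. We have also followed the experimental analyses in attributing the nuclear signal to the neutron. The induced proton coupling changes the $^3$He signal by at most about 25\%. Its effect in Xe and Hg depends on the nuclear model, so the bounds on $|{\bf z}^{AB}|$ should be read as orders of magnitude, especially for $uu$, $tu$, and $cu$, which act through $g_T^u$.

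The third block is conditional. The $ss$, $sb$, and $bs$ rows assume $|g_T^s|=10^{-3}$ and scale as $1/|g_T^s|$; the lattice result quoted above does not exclude zero. The other three rows assume that the calculated term is not canceled by one we have not calculated. For $cc$, this is a three-loop QED term of order $(\alpha/\pi)^3m_e/m_c$~\cite{Grozin}. For $uc$ and $cu$, it is the four-quark term, which is probably much larger than ours and would then strengthen the bound on $|{\bf z}^{AB}|$.

The $uc$ and $cu$ entries can also be bounded without this last assumption. Let $\Sigma=\Sigma^{uc}$ and $\overline\Sigma=\gamma^0\Sigma^\dagger\gamma^0$. Since $\Sigma\overline\Sigma=0$, integrating out the charm quark at tree level leaves $\bar u\,\Sigma\,i\slashed D\,\overline\Sigma\,u/m_c^2$ at leading power. Take ${\bf z}$ to be a real vector ${\bf r}$ times a phase, and use
\begin{equation}
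({\bf r}\cdot\boldsymbol\sigma)\,\sigma^j\,({\bf r}\cdot\boldsymbol\sigma)=(2r_jr_k-{\bf r}^2\delta_{jk})\,\sigma^k .
\end{equation}
The operator is then a component of the energy-momentum tensor of left-handed $u$ quarks, or of right-handed ones for $cu$. Each chirality carries half of the $u$-quark momentum fraction of an unpolarized neutron, $\langle x\rangle_u\simeq0.19$. The induced neutron coefficients $c^n_{JK}$ thus satisfy
\begin{equation}
\big|c^n_{XX}-c^n_{YY}+i(c^n_{XY}+c^n_{YX})\big|\simeq\langle x\rangle_u\frac{\eta^2v^2}{m_c^2}\,|{\bf r}_\perp|^2,
\end{equation}
now with $m_c\simeq1.3$~GeV. The $^{21}$Ne comagnetometer~\cite{Ne} puts the left-hand side below $10^{-28}$. This gives $|{\bf r}_\perp|\lesssim2\times10^{-16}$, still more than five orders of magnitude below the earlier bound.

\section{Summary and conclusions}
\label{conclusions}

Every flavor entry of the quark Yukawa sector of the minimal SME contributes linearly to the spin couplings of ordinary matter. We obtained the complete one-loop flavor mixing, Eq.~(\ref{oneloop}), which is gauge independent and infrared finite. For the entries that it reaches only weakly, we derived the leading two-loop logarithms, Eqs.~(\ref{qcd}) and (\ref{bz}). The inequality~(\ref{floor}) protects four entries against cancellation by their least known hadronic terms.

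For the flavor pairs studied in Ref.~\cite{MNST}, the bounds improve by 13 to 23 orders of magnitude for the two best-measured components, and by 7 to 17 orders for all six. The eight entries with no first-family index, which that work did not constrain, are bounded as well; the top-quark entry reaches $10^{-26}$. These are one-at-a-time bounds and do not exclude cancellations between entries. The six conditional rows of Table~\ref{tab} could be settled by a nonzero determination of $g_T^s$, the hadronic matrix elements for $uc$ and $cu$, and the inclusion of the three-loop QED term for $cc$.

\end{document}
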